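\documentclass{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\Wbar}{\overline{W}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ext}{\mathrm{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{mainagain}{Theorem~\ref{main}}

\begin{document}

\title{A short proof of a corrected classification theorem\\
for simplicial parametrized groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a well sectioned simplicial group over a paracompact Hausdorff space $B$.
A theorem of Stevenson identifies the non-abelian cohomology of $B$ with coefficients in $G$,
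defined using hypercovers, with the set of isomorphism classes of principal bundles for the
fiberwise realization $|G|$. We show that this is false as stated: on the infinite torus the
first set can be uncountable while the second is countable. We give a short proof that it is
true, for all such $B$ and $G$, when the cohomology is defined using open covers.
We also recover the original statement when $G$ is truncated or $B$ is a $C$-space,
for instance a finite dimensional space or a CW complex.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a paracompact Hausdorff space in the category $\cK$ of $k$-spaces. If $H$ is a
group in the category $\cK_{/B}$ of spaces over $B$, then principal $H$-bundles on $B$ are
classified by the \v{C}ech cohomology set $\check{H}^1(B,H)$. A cocycle on an open cover $\cU$
amounts to a simplicial map from the \v{C}ech nerve $\check{C}(\cU)$ to the nerve of $H$.

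For a simplicial group $G$ in $\cK_{/B}$ the nerve is replaced by the classifying object
$\Wbar G$, and there are two candidates for the cohomology set:
\[
\check{H}(B,G)=\varinjlim_{\cU}\pi(\check{C}(\cU),\Wbar G)
\qquad\text{and}\qquad
H(B,G)=[1,\Wbar G].
\]
Here $\pi$ denotes simplicial homotopy classes, and the brackets denote morphisms of simplicial
presheaves on $B$ after the stalkwise weak equivalences have been inverted. The second set is
computed by hypercovers in place of open covers. Both are defined in \cite[\S4.3]{St}, and
there is a canonical map $\check{H}(B,G)\to H(B,G)$.

The main theorem of Stevenson's paper \cite[Theorem~1.1]{St} asserts a bijection
$H(B,G)\cong\check{H}^1(B,|G|)$ whenever each $G_n$ is fibrant and well sectioned.
\emph{We do not prove that assertion in its stated generality, because it is false}
(Theorem~\ref{counter} below). Our main result is that it becomes true, with no additional
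hypothesis and without fibrancy, when $H$ is replaced by $\check{H}$.
Write $[B,Z]_B$ for the set of fiberwise homotopy classes of sections of a space $Z$ over $B$.

\begin{theorem}
\label{main}
Suppose that $B$ is paracompact Hausdorff and that $G$ is a simplicial group in $\cK_{/B}$
with every $G_n$ well sectioned. Then there are bijections, natural in $G$,
\[
\check{H}(B,G)\xrightarrow{\ \alpha\ }[B,|\Wbar G|]_B\xrightarrow{\ \beta\ }\check{H}^1(B,|G|).
\]
\end{theorem}

We now turn to what this means for $H(B,G)$. The space $B$ is a \emph{$C$-space} if for every
sequence of open covers $\cU_0,\cU_1,\dots$ there are families $\cV_m$ of pairwise disjoint open
sets, with $\cV_m$ refining $\cU_m$, which together cover $B$. Paracompact spaces of finite
covering dimension are $C$-spaces, and so are paracompact countable unions of closed
$C$-spaces, such as CW complexes \cite{AG,GV}. We call $G$ \emph{truncated} if there is a $k$
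such that, for every open $V\subset B$, the simplicial group of sections $G(V)$ has
$\pi_i=0$ for all $i\geq k$. This holds if the Moore complex of $G$ has finite length, as it
does for the nerve of a topological crossed module.

\begin{theorem}
\label{hyper}
In the situation of Theorem~\ref{main}, suppose that $B$ is a $C$-space or that $G$ is
truncated. Then $\check{H}(B,G)\to H(B,G)$ is bijective, and hence
$H(B,G)\cong\check{H}^1(B,|G|)$.
\end{theorem}

Some hypothesis of this kind is necessary.

\begin{theorem}
\label{counter}
Let $B=\prod_{n\geq1}S^1$. There is a discrete simplicial abelian group $A$ such that, for the
fibrant and well sectioned group $G=B\times A$, the set $H(B,G)$ is uncountable and the set
$\check{H}^1(B,|G|)$ is countable.
\end{theorem}

One step of \cite{St} which fails is Lemma~3.1, on which Proposition~5.2 there depends: its
proof takes a Kan fibration to be surjective on path components.

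Let us place these results among earlier work. Apart from \cite{St}, the closest result to
Theorem~\ref{main} is that of Baez and Stevenson \cite{BS}, who treat unparametrized 2-groups
on spaces admitting good covers. Segal \cite[Proposition~4.3]{Segal74} and Baas, B\"okstedt and
Kro \cite{BBK} classify cocycles up to concordance, and there are general representability
theorems of this kind in \cite{BBP,Pavlov}. Concordance is a priori coarser than the relation
defining $\check{H}(B,G)$, and we do not use these results. The finite dimensional and
truncated cases of the comparison in Theorem~\ref{hyper} are essentially known; see
\cite[\S7.2.3]{Lurie}, \cite[\S4.3]{St} and the recent paper of Glass and Minichiello
\cite{GM}. Our argument for $C$-spaces adapts the method of Uspenskij's selection theorem
\cite{Usp}. Lurie \cite[\S6.5.4, \S7.1]{Lurie} shows that homotopy classes of maps out of a
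paracompact space are governed by \v{C}ech descent, and gives this as a reason to prefer it to
hyperdescent. Theorem~\ref{counter} is an explicit instance of that distinction. Its
ingredients resemble those of the known examples of non-convergent Postnikov towers
\cite{MV,Haine}.

Our proof of Theorem~\ref{main} uses one approximation statement twice. It says that, for a
suitable simplicial space $Y$ over $B$, every section of $|Y|$ is homotopic to one which comes
from a cocycle in $Y$ (Proposition~\ref{approx}). The idea of obtaining cocycles from
barycentric subdivision goes back to Segal and tom Dieck \cite{Segal74,tD}. Taking
$Y=\Wbar G$ gives surjectivity. The observation which shortens the proof is that the same
statement gives injectivity, when $Y$ is the simplicial space of isomorphisms between two
cocycles. We therefore need no relative version and no homotopy invariance theorem for higher
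cocycles. Nor do we need the total d\'ecalage, the matching objects or the internal local
homotopy theory of \cite{St}. The other ingredient is the local triviality of
$|WG|\to|\Wbar G|$. This is due to Roberts and Stevenson \cite{RS}, who state it for fibrant
$G$; we prove it directly by a skeletal induction in the manner of Steenrod \cite{Steenrod}.

The paper is arranged as follows. Sections~\ref{sec:background} and~\ref{sec:nonabelian}
collect standard facts about bundles, simplicial spaces and cocycles.
Section~\ref{sec:proof} proves Theorem~\ref{main}. Section~\ref{sec:hyper} proves
Theorems~\ref{hyper} and~\ref{counter}. No result of \cite{St} is used.

\section{Background}
\label{sec:background}

\subsection{Parametrized spaces}

Maps, homotopies and contractions of spaces over $B$ are always fiberwise. A
\emph{cofibration} is a closed fiberwise cofibration, or equivalently the inclusion of a
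fiberwise NDR pair. These are the $\bar f$-cofibrations of \cite{MS}, and a group over $B$ is
\emph{well sectioned} if its identity section is one. Cofibrations and homotopy equivalences
belong to a topological model structure on $\cK_{/B}$ in which every object is cofibrant
\cite[Lemma~5.2.4, Theorem~5.2.8]{MS}. The NDR description shows that cofibrations are
preserved by $-\times_BZ$, and that if $A\subset Z$ is a cofibration then $A$ is a retract,
over $B$, of an open neighborhood in $Z$.

Groups act on the left. A \emph{principal $H$-bundle} is an $H$-invariant map $Q\to Z$ in
$\cK_{/B}$ which has local sections and for which the action gives a homeomorphism
$H\times_BQ\cong Q\times_ZQ$. The following lemma is classical.

\begin{lemma}
\label{bundles}
Let $Q\to Z$ be a principal $H$-bundle.
\begin{enumerate}
\item If $s_0,s_1$ are homotopic sections of $Z\to B$, then $s_0^*Q\cong s_1^*Q$.
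\item If $Q$ is contractible, then every principal $H$-bundle $E\to B$ is isomorphic to
$s^*Q$ for some section $s$ of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Dold's theorem \cite[Corollary~3.2]{Dold}: a space over the paracompact space $B$ which
is fiberwise contractible over each member of an open cover has a section.

(1) Pull $Q$ back to a bundle $R$ on $B\times I$. By compactness of $I$, each point of $B$ has
a neighborhood $V$ such that $R$ has sections over finitely many consecutive strips
$V\times[t_{l-1},t_l]$ covering $V\times I$. After multiplication by sections of $H$ over $V$
these agree on overlaps, so $R$ is trivial over $V\times I$. Consider the space over $B$ whose
fiber at $b$ consists of the sections $\gamma$ of $R$ over $\{b\}\times I$, modulo $H_b$. Over
$V$ it is the space of fiberwise paths in $H$ starting at $1$, which is contractible. So it has
a section, and $h\gamma(0)\mapsto h\gamma(1)$ is the required isomorphism.

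(2) Locally on $B$ the space $(E\times_BQ)/H$ is isomorphic to $Q$, so it has a section. This
is an equivariant map $E\to Q$. It covers a section $s$ of $Z$ and identifies $E$ with $s^*Q$.
\end{proof}

\subsection{Some simplicial techniques}

Let $Y$ be a simplicial space over $B$. Its realization $|Y|$ is the usual one, with the
induced map to $B$. Realization preserves colimits and finite limits, and takes simplicial
homotopies to homotopies (\cite[\S11]{May72}, \cite[\S2]{RS}). The \emph{fat realization}
$\|Y\|$ is the quotient of $\coprod_m Y_m\times\Delta^m$ by the face relations only.

We call $Y$ \emph{good} if its degeneracy maps are cofibrations. In that case the inclusion
$L_nY\subset Y_n$ of the degenerate simplices is a cofibration for every $n$
\cite[Appendix~A]{RS}. The next lemma is the fiberwise form of
\cite[Proposition~A.1(iv)]{Segal74}.

\begin{lemma}
\label{fat}
If $Y$ is good then $\|Y\|\to|Y|$ is a homotopy equivalence over $B$.
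\end{lemma}

\begin{proof}
The conclusion is classical for a simplicial set $K$. It therefore holds for $Z\otimes K$, for
any space $Z$ over $B$, since the map is then $Z\times\|K\|\to Z\times|K|$. Now $\sk_nY$ is
obtained from $\sk_{n-1}Y$ by a pushout along
\[
(L_nY\otimes\Delta[n])\cup_{L_nY\otimes\partial\Delta[n]}(Y_n\otimes\partial\Delta[n])
\longrightarrow Y_n\otimes\Delta[n].
\]
Both realizations preserve colimits and send this map to a cofibration. The gluing lemma gives
the conclusion for its source, and then inductively for each $\sk_nY$. Finally, homotopy
equivalences pass to colimits of sequences of cofibrations.
\end{proof}

\section{Non-abelian cohomology}
\label{sec:nonabelian}

\subsection{Cocycles}

Presheaves will be evaluated on nonempty open sets only; the value at the empty set affects
neither stalks nor maps to $\Wbar G$. A simplicial space $Y$ over $B$ has a simplicial
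presheaf of sections $V\mapsto Y(V)$. We call a simplicial presheaf, or a simplicial space
over $B$, \emph{Kan} if every $Y(V)$ is a Kan complex. Let $\cH$ be the homotopy category of
the projective model structure on simplicial presheaves, in which weak equivalences and
fibrations are defined \emph{objectwise}.

For an open cover $\cU=(U_i)$ put $U_{i_0\dots i_n}=U_{i_0}\cap\dots\cap U_{i_n}$. The formula
$[n]\mapsto\coprod U_{i_0\dots i_n}$ defines a simplicial space $C_\cU$ over $B$. Read as a
coproduct of representables, it defines the simplicial presheaf $\check{C}(\cU)$. Both are
$0$-coskeletal. Hence both are Kan, and any two parallel maps into either are simplicially
homotopic. Moreover $C_\cU$ is good, since its degeneracies are inclusions of summands.

A \emph{cocycle} in $Y$ is a map $\check{C}(\cU)\to Y$, that is, a family of sections in
$Y_n(U_{i_0\dots i_n})$ compatible with faces and degeneracies. When $Y$ is a simplicial space
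this is the same as a map $C_\cU\to Y$, and likewise for simplicial homotopies. Given a total
order on the indices, let $\check{C}^{\leq}(\cU)\subset\check{C}(\cU)$ consist of the summands
with $i_0\leq\dots\leq i_n$.

\begin{lemma}
\label{cocycles}
The inclusion $\check{C}^{\leq}(\cU)\subset\check{C}(\cU)$ is invertible in $\cH$. If $Y$ is
Kan, then every map $\check{C}^{\leq}(\cU)\to Y$ extends to a cocycle, and
$\pi(\check{C}(\cU),Y)=\cH(\check{C}(\cU),Y)$.
\end{lemma}

\begin{proof}
The presheaf $\check{C}(\cU)$ is a projective cell complex, with a cell
$U_{i_0\dots i_n}\otimes\Delta[n]$ for each nondegenerate tuple with nonempty intersection, and
$\check{C}^{\leq}(\cU)$ is a subcomplex. On any open set their values are both empty or both
contractible. So the inclusion is an acyclic cofibration between cofibrant objects, while $Y$
is fibrant.
\end{proof}

A locally finite partition of unity with $\supp\,\phi_i\subset U_i$ gives a section $\phi$ of
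$|C_\cU|$, as in \cite[\S4]{Segal68}:
\begin{equation}
\label{phi}
\phi(b)=\bigl[(b;i_0,\dots,i_k),\,(\phi_{i_0}(b),\dots,\phi_{i_k}(b))\bigr],
\end{equation}
where $i_0<\dots<i_k$ are the indices with $b\in\supp\,\phi_i$. Any two sections of $|C_\cU|$
are homotopic, because the two projections $C_\cU\times_BC_\cU\to C_\cU$ are simplicially
homotopic. Thus a cocycle $f\colon C_\cU\to Y$ determines a class
\[
\alpha(f)=\bigl[\,|f|\circ\phi\,\bigr]\in[B,|Y|]_B,
\]
which is independent of $\phi$ and unchanged by refinement or simplicial homotopy of $f$.

\subsection{The $\overline{W}$ construction}

From now on $G$ is as in Theorem~\ref{main}. We use the usual formulas for $WG\to\Wbar G$
(\cite[\S21]{May67}, \cite[V.4]{GJ}), which make sense in $\cK_{/B}$. Thus
\[
(\Wbar G)_n=G_{n-1}\times_B\dots\times_BG_0,\qquad (WG)_n=G_n\times_B(\Wbar G)_n,
\]
and $G$ acts on $WG$ through the first factor, with quotient $\Wbar G$. The degeneracies of
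$WG$ are $s_i\times s_i$. Those of $\Wbar G$ are products of degeneracies of $G$, identity maps
and an identity section. Inserting $1$ as a new first coordinate is an extra degeneracy for
$WG$, so $|WG|$ and every $WG(V)$ are contractible. Since $(\Wbar G)(V)=\Wbar(G(V))$, the
simplicial space $\Wbar G$ is Kan. We also need the following fact from \cite{RS}.

\begin{lemma}
\label{good}
The simplicial spaces $G$ and $\Wbar G$ are good.
\end{lemma}

\begin{proof}
The homeomorphism $G_{n+1}\cong\ker(d_i)\times_BG_n$ given by
$g\mapsto(g\cdot s_id_i(g)^{-1},d_ig)$ identifies $s_i$ with the product of $B\to\ker(d_i)$ and
$G_n$. The map $B\to\ker(d_i)$ is a retract of the cofibration $B\to G_{n+1}$. So $G$ is good,
and the degeneracies of $\Wbar G$ are products of cofibrations.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

For convenience we repeat the statement to be proved.

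\begin{mainagain}
Suppose that $B$ is paracompact Hausdorff and that $G$ is a simplicial group in $\cK_{/B}$
with every $G_n$ well sectioned. Then there are bijections, natural in $G$,
\[
\check{H}(B,G)\xrightarrow{\ \alpha\ }[B,|\Wbar G|]_B\xrightarrow{\ \beta\ }\check{H}^1(B,|G|).
\]
\end{mainagain}

Throughout this section $X=\Wbar G$.

\subsection{The space of isomorphisms between two cocycles}

We deduce the theorem from two propositions, which are proved afterwards.

\begin{proposition}
\label{approx}
Let $Y$ be a good Kan simplicial space over $B$. Then every element of $[B,|Y|]_B$ is
$\alpha(f)$ for some cocycle $f$ in $Y$. In particular, if $|Y|$ has a section then there is a
cocycle in $Y$.
\end{proposition}

\begin{proposition}
\label{universal}
The map $|WG|\to|X|$ is a principal $|G|$-bundle.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\beta[s]=[s^*|WG|]$. By Proposition~\ref{universal} and Lemma~\ref{bundles}, $\beta$ is
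well defined and surjective. By Proposition~\ref{approx} with $Y=X$, the map $\alpha$ is
surjective. Both are natural in $G$. It remains to show that $\beta\alpha$ is injective.

Let $D=(WG\times_BWG)/G$, the quotient by the diagonal action, and let $p_0,p_1\colon D\to X$
be the projections. The map $[(g_0,x_0),(g_1,x_1)]\mapsto(x_0,x_1,g_0^{-1}g_1)$ identifies
\begin{equation}
\label{D}
D_n\cong X_n\times_BX_n\times_BG_n,
\end{equation}
with degeneracies acting coordinatewise. In particular $D(V)=(WG(V)\times WG(V))/G(V)$. Hence
$D(V)\to X(V)\times X(V)$ is a simplicial fiber bundle with fiber $G(V)$, and so is a Kan
fibration. Similarly $p_0\colon D(V)\to X(V)$ is a fiber bundle with contractible Kan fiber
$WG(V)$, so $p_0$ is invertible in $\cH$. The diagonal $X\to D$ is a section of both $p_0$ and
$p_1$. Therefore
\begin{equation}
\label{equal}
p_0=p_1\quad\text{in }\cH.
\end{equation}

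Now let $f_0,f_1$ be cocycles in $X$ with the same image under $\beta\alpha$. We may assume
that they are defined on the same cover $\cU$. Pull $D$ back along $(f_0,f_1)$ to obtain
\[
Y=C_\cU\times_{X\times_BX}D.
\]
By \eqref{D} we have $Y_n=(C_\cU)_n\times_BG_n$ with coordinatewise degeneracies, so $Y$ is
good. It is Kan, because $Y(V)\to C_\cU(V)$ is a Kan fibration with Kan base.

Put $s_j=|f_j|\circ\phi$ and choose an isomorphism $u\colon s_0^*|WG|\to s_1^*|WG|$. The map
\[
s_0^*|WG|\xrightarrow{\ e\,\mapsto\,(e,u(e))\ }|WG|\times_B|WG|=|WG\times_BWG|\longrightarrow|D|
\]
is $|G|$-invariant, so it descends to a section of $|D|$ lying over $(s_0,s_1)$. Together with
$\phi$ this is a section of $|Y|=|C_\cU|\times_{|X|\times_B|X|}|D|$.

Proposition~\ref{approx} now provides a cocycle $C_\cV\to Y$. This is a pair of maps
$\rho\colon C_\cV\to C_\cU$ and $h\colon C_\cV\to D$ with $p_jh=f_j\rho$. The map $\rho$ is
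given by a locally constant choice of an index of $\cU$ on each member of $\cV$. Splitting the
members of $\cV$ into the open sets on which this index is constant, we may assume that $\rho$
is a refinement map. By \eqref{equal} and Lemma~\ref{cocycles}, the cocycles $f_0\rho$ and
$f_1\rho$ are simplicially homotopic. Thus $f_0$ and $f_1$ have the same class in
$\check{H}(B,G)$.
\end{proof}

\subsection{Proof of Proposition~\ref{approx}}

We first construct a universal ordered cocycle on $\|Y\|$. For $t\in\Delta^m$, list the
barycentric coordinates in decreasing order as $t_{(0)}\geq\dots\geq t_{(m)}$, and put
$t_{(n)}=0$ for $n>m$. These numbers are continuous in $t$ and do not change when a zero
coordinate is inserted. So the sets
\[
O_n=\{[y,t]\in\|Y\| : t_{(n)}>t_{(n+1)}\},\qquad n\geq0,
\]
are well defined and form an open cover of $\|Y\|$.

When $t_{(n)}>t_{(n+1)}$, the $n+1$ largest coordinates of $t$ are positive and occupy a well
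defined set of positions in $[m]$. Let $v_n(t)$ be the last of these positions. Where it is
defined, $v_n$ is locally constant, it satisfies $v_n(\delta_*t)=\delta(v_n(t))$ for every
coface $\delta$, and $v_n\leq v_{n'}$ for $n\leq n'$. For $n_0\leq\dots\leq n_k$ we therefore
have a well defined continuous map over $B$,
\[
c_{n_0\dots n_k}\colon O_{n_0}\cap\dots\cap O_{n_k}\to Y_k,\qquad[y,t]\mapsto\theta^*y,
\]
where $\theta\colon[k]\to[m]$ is the monotone map $j\mapsto v_{n_j}(t)$. Omitting or repeating
an index composes $\theta$ with a coface or a codegeneracy, so these maps are compatible with
faces and degeneracies.

By Lemma~\ref{fat}, a given class in $[B,|Y|]_B$ is the image of a section $\sigma$ of
$\|Y\|$. Let $\cU$ be the cover of $B$ by the sets $\sigma^{-1}(O_n)$. The sections
$c_{n_0\dots n_k}\circ\sigma$ define a map $\check{C}^{\leq}(\cU)\to Y$, which extends to a
cocycle $f$ by Lemma~\ref{cocycles}. Take $\phi$ as in \eqref{phi}, and write $e_0,\dots,e_m$
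for the vertices of $\Delta^m$. If $\sigma(b)=[y,t]$, the relation
$[\theta^*y,a]=[y,\theta_*a]$ in $|Y|$ gives
\[
|f|(\phi(b))=\Bigl[y,\ \sum_n\phi_n(b)\,e_{v_n(t)}\Bigr].
\]
This is joined to the image of $\sigma$ by the linear homotopy
\[
(b,\tau)\mapsto\Bigl[y,\ (1-\tau)t+\tau\sum_n\phi_n(b)\,e_{v_n(t)}\Bigr].
\]
To check continuity near a point $b_0$, let $n_0<\dots<n_k$ be the indices with
$b_0\in\supp\,\phi_n$. Near $b_0$ the homotopy factors through
\[
(O_{n_0}\cap\dots\cap O_{n_k})\times\Delta^k\times I\to|Y|,\qquad
([y,t],a,\tau)\mapsto[y,(1-\tau)t+\tau\theta_*a].
\]
This formula respects the face relations, and it is continuous before passing to the quotient
because $\theta$ is locally constant in $t$. Products with $\Delta^k\times I$ preserve quotient
maps, so it is continuous. Hence the given class is $\alpha(f)$. \qed

\subsection{Proof of Proposition~\ref{universal}}

Realizing the isomorphism $G\times_BWG\cong WG\times_XWG$ gives
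\begin{equation}
\label{shear}
|G|\times_B|WG|\cong|WG|\times_{|X|}|WG|,
\end{equation}
so we only have to find local sections. Let $F_n=|\sk_nX|$, with $F_{-1}=\emptyset$. Then $F_n$
is obtained from $F_{n-1}$ by attaching $X_n\times\Delta^n$ along
\[
A_n=(L_nX\times\Delta^n)\cup(X_n\times\partial\Delta^n).
\]
Since $X$ is good, $A_n\subset X_n\times\Delta^n$ is a cofibration. Choose a retraction $r_n$,
over $B$, from an open neighborhood onto $A_n$. The characteristic map
$\chi_n\colon X_n\times\Delta^n\to|X|$ lifts to $|WG|$ by $\lambda_n(x,t)=[(1,x),t]$.

A given point of $|X|$ lies in $V_m=F_m\setminus F_{m-1}$ for some $m$. This set is open in
$F_m$, and $\lambda_m\chi_m^{-1}$ is a section over it. Suppose that $n>m$ and that we have a
section $s$ over an open set $V_{n-1}\subset F_{n-1}$. Put $A'=A_n\cap\chi_n^{-1}(V_{n-1})$. By
\eqref{shear} there is a map $\gamma\colon A'\to|G|$ over $B$ with
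$s\chi_n=\gamma\cdot\lambda_n$ on $A'$. Then
\[
z\mapsto\gamma(r_nz)\cdot\lambda_n(z)
\]
is a lift of $\chi_n$ on the open set $r_n^{-1}(A')$. This set meets $A_n$ in $A'$, where the
lift agrees with $s\chi_n$. So $s$ extends to the set $V_n=V_{n-1}\cup\chi_n(r_n^{-1}(A'))$,
which is open in $F_n$ and satisfies $V_n\cap F_{n-1}=V_{n-1}$. Since $|X|$ is the colimit of
the $F_n$, the union of the $V_n$ is open and the resulting section over it is continuous. \qed

\section{Hyper-\v{C}ech cohomology}
\label{sec:hyper}

By a \emph{hypercover} we mean a simplicial presheaf on $B$ whose stalks are contractible Kan
complexes. \v{C}ech nerves are examples. The Verdier hypercovering theorem
\cite{Brown,Jardine} states that for a simplicial presheaf $X$ with Kan stalks,
\begin{equation}
\label{verdier}
[1,X]=\varinjlim_Z\pi(Z,X).
\end{equation}
The colimit is filtered, and is taken over hypercovers and simplicial homotopy classes of maps
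between them.

\subsection{Proof of Theorem~\ref{hyper}}

Write $P_k$ for the objectwise $k$th Postnikov section, regarded as an endofunctor of $\cH$.

\begin{lemma}
\label{refine}
Let $Z$ be a hypercover.
\begin{enumerate}
\item If $B$ is a $C$-space, there are an open cover $\cV$ and a morphism
$\check{C}(\cV)\to Z$ in $\cH$.
\item For every $k\geq0$ there are an open cover $\cV$ and a morphism
$\check{C}(\cV)\to P_kZ$ in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct locally finite open covers $\cU_m=(U_i)_{i\in I_m}$, $m\geq0$, with disjoint
index sets. Say that $i\in I_m$ has level $m$, and write $i<j$ when $i$ has smaller level than
$j$. Call a chain $\sigma=(i_0<\dots<i_n)$ \emph{admissible} if the closures
$\overline{U}_{i_0},\dots,\overline{U}_{i_n}$ have a common point. Along with the covers we
construct
\begin{itemize}
\item open sets $O_i\supset\overline{U}_i$, with $O_j\subset O_i$ whenever $(i<j)$ is
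admissible;
\item simplices $z_\sigma\in Z_n(O_{i_n})$ for admissible $\sigma$, such that $d_lz_\sigma$ is
the restriction of $z_{d_l\sigma}$.
\end{itemize}

Suppose that this has been done below level $m$. For $b\in B$ let $J_b$ be the finite poset of
indices $i$ of level less than $m$ with $b\in\overline{U}_i$. The germs of the $z_\sigma$ map
the nerve of $J_b$ to the contractible Kan complex $Z_b$. Extend this map to the nerve of
$J_b\cup\{\infty\}$, where $\infty$ is a new greatest element. This nerve is finite, so the
extension is defined, and agrees with the $z_\sigma$, over an open neighborhood
$O(b)\subset\bigcap_{i\in J_b}O_i$ of $b$. By local finiteness we may assume that $O(b)$ misses
$\overline{U}_i$ for all $i\notin J_b$ of level less than $m$. By paracompactness there are a
locally finite open cover $(U_j)_{j\in I_m}$ and points $b_j$ with
$\overline{U}_j\subset O(b_j)$. Put $O_j=O(b_j)$. If $(\sigma<j)$ is admissible, with $\sigma$
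possibly empty, then $\sigma$ lies in $J_{b_j}$, and we let $z_{(\sigma<j)}$ be the value on
$(\sigma<\infty)$ of the extension chosen at $b_j$. This completes the induction.

Let $N(V)$ be the nerve of the poset $\{i: V\subset U_i\}$. The $z_\sigma$ define a map of
simplicial presheaves $N\to Z$.

(1) Choose disjoint open families $\cV_m$ refining $\cU_m$ which together form a cover $\cV$.
Order $\cV$ totally, so that the members of $\cV_m$ precede those of $\cV_{m+1}$. Distinct
members which meet have different levels, so the refinements define a map
$\check{C}^{\leq}(\cV)\to N$. Now apply Lemma~\ref{cocycles}.

(2) Let $\cV$ be a common refinement of $\cU_0,\dots,\cU_{k+1}$, and let $N'\subset N$ be
spanned by the indices of level at most $k+1$. If $V$ lies in a member of $\cV$, then $N'(V)$
is a join of $k+2$ nonempty sets and so is $k$-connected. Hence
$P_k(N'\times\check{C}(\cV))\cong\check{C}(\cV)$ in $\cH$, and the left side maps to $P_kZ$.
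\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Let $X=\Wbar G$, and suppose first that $B$ is a $C$-space. By \eqref{verdier}, an element of
$H(B,G)$ is represented by a map $Z\to X$ from a hypercover. Compose it with the morphism
$\check{C}(\cV)\to Z$ of Lemma~\ref{refine}. By Lemma~\ref{cocycles} the composite is
represented by a cocycle, and this cocycle gives the same element of $H(B,G)$.

If two cocycles $f_0,f_1\colon\check{C}(\cU)\to X$ give the same element of $H(B,G)$, then by
\eqref{verdier} they become equal in $\cH$ after composition with some map
$Z\to\check{C}(\cU)$ from a hypercover. By Lemma~\ref{cocycles} the composite
$\check{C}(\cV)\to Z\to\check{C}(\cU)$ is represented by a map of presheaves, that is, by a
refinement map $\rho$, and $f_0\rho$ is simplicially homotopic to $f_1\rho$. Thus
$\check{H}(B,G)\to H(B,G)$ is bijective.

If instead $G$ is truncated, then $X\to P_kX$ is invertible in $\cH$ for some $k\geq0$, as is
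$\check{C}(\cU)\to P_k\check{C}(\cU)$. Apply $P_k$ to the maps $Z\to X$ and
$Z\to\check{C}(\cU)$ above, and argue in the same way with Lemma~\ref{refine}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{counter}}

Let $B=\prod_{n\geq1}S^1$, a compact metrizable space. Write $K$ for the Dold--Kan functor from
chain complexes to simplicial abelian groups, and $\ZZ[n]$ for $\ZZ$ placed in degree $n$. Put
\[
A=K\Bigl(\bigoplus_{n\geq0}\ZZ[n]\Bigr),\qquad G=B\times A.
\]
Each $A_n$ is a countable discrete group. So $G_n\to B$ is a trivial covering with open and
closed identity section, and $G_n$ is fibrant and well sectioned.

We first show that $\check{H}^1(B,|G|)$ is countable. Since $\beta$ is surjective, it suffices
to count homotopy classes of maps from $B$ to the countable CW complex $|\Wbar A|$, which we
may replace by a homotopy equivalent countable simplicial complex. Every map from $B$ lands in
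one of the countably many finite subcomplexes $L$. The space of maps $B\to L$ is separable in
the uniform metric, and sufficiently close maps are homotopic. So there are only countably many
homotopy classes.

Next we show that $H(B,G)$ is uncountable. The sheaf of sections of $\Wbar G$ is constant. Its
stalk $\Wbar A$ is a connected simplicial abelian group with $\pi_n=\ZZ$ for every $n\geq1$,
and so is weakly equivalent to $K(M)$, where $M=\bigoplus_{n\geq1}\ZZ[n]$. From here on we
regard $\ZZ$ and $M$ as constant sheaves, so that $H(B,G)\cong[1,K(M)]$. The projections
$M\to\ZZ[n]$ give a map
\begin{equation}
\label{components}
H(B,G)\longrightarrow\prod_{n\geq1}[1,K(\ZZ[n])]=\prod_{n\geq1}H^n(B,\ZZ).
\end{equation}

Let $t_n\in H^1(B,\ZZ)=\Ext^1(\ZZ,\ZZ)$ be pulled back from a generator on the $n$th circle,
and represent it by an extension of sheaves
\[
0\to\ZZ\xrightarrow{\ \iota_n\ }E_n\xrightarrow{\ q_n\ }\ZZ\to0.
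\]
Splicing all of these extensions gives an exact sequence
\[
\cdots\longrightarrow E_3\xrightarrow{\ \iota_2q_3\ }E_2\xrightarrow{\ \iota_1q_2\ }E_1
\xrightarrow{\ q_1\ }\ZZ\longrightarrow0,
\]
that is, a quasi-isomorphism $R\to\ZZ$ with $R_n=E_{n+1}$ for $n\geq0$. For any set $S$ of
positive integers, define $c_S\colon R\to M$ to be $q_{n+1}$ in each degree $n\in S$ and zero
in the other degrees. This is a chain map, since $q_{n+1}\iota_{n+1}=0$. The zigzag
\[
1\longrightarrow K(\ZZ)\xleftarrow{\ \sim\ }K(R)\xrightarrow{\ K(c_S)\ }K(M),
\]
whose first map is the section $1\in\ZZ$, defines an element $x_S\in H(B,G)$.

The $n$th component of $x_S$ under \eqref{components} is the morphism
$\ZZ\xleftarrow{\sim}R\to\ZZ[n]$ in the derived category. It vanishes if $n\notin S$. If
$n\in S$ it is, up to sign, the class of the $n$-fold extension
\[
0\to\ZZ\to E_n\to\dots\to E_1\to\ZZ\to0,
\]
which is the product $\pm t_1t_2\cdots t_n$. This is nonzero, since it restricts to a generator
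of the top cohomology of the torus formed by the first $n$ circles. Thus $S$ can be recovered
from $x_S$, and $H(B,G)$ is uncountable. \qed

\end{document}
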